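\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{const}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\om}[1]{\omega^{\bullet}_{#1}}
\newcommand{\Dpc}{D^b_{pc}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\var}[1]{\mathsf{#1}}
\newcommand{\ad}[1]{\langle #1\rangle}
\newcommand{\RsHom}{\mathbf{R}\mathcal{H}om}
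\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\colim}{colim}

\title{Strongly $F$-finite schemes of bounded depth\\ have a canonical dualizing complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the Noetherian hypothesis from the theorem of Bhatt, Blickle, Schwede and Tucker on canonical dualizing complexes. To every quasi-compact quasi-separated scheme $X$ of characteristic $p$ with pseudo-coherent Frobenius we attach a canonical complex $\om X$, compatible with $f^!$ for proper pseudo-coherent maps and for smooth maps. It is dualizing as soon as $X$ has any dualizing complex, and this happens exactly when $X$ has bounded depth. In particular, every coherent scheme of finite Krull dimension with finitely presented Frobenius has a canonical dualizing complex, and $\om X\cong F^!\om X$. Examples show that neither the bound on depth nor the finite presentation of Frobenius can be dropped.

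The proof combines Gabber's construction with the nilpotence of Frobenius on animated rings, which takes over the roles of the Hilbert basis theorem and of Kunz's theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

In characteristic $p>0$, finiteness of the Frobenius is a good substitute for being of finite type over a base. Kunz proved that Noetherian $F$-finite rings are excellent and finite dimensional \cite{Kunz}. Gabber presented them as quotients of regular rings, which supplies a dualizing complex \cite[Remark 13.6]{Gabber}. Bhatt, Blickle, Schwede and Tucker recently made this complex canonical and global: each Noetherian $F$-finite scheme carries a dualizing complex, and these complexes are preserved by $f^!$ for maps of finite type \cite[Theorem 1.0.1]{BBST}. Many $F$-finite schemes in current use are not Noetherian, however. Examples are perfect schemes, and schemes of finite presentation over a perfect valuation ring or over $\cO_{\mathbb C_p}/p$.

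Our aim is to remove the Noetherian hypothesis and to determine exactly what replaces it. All schemes below are quasi-compact and quasi-separated over $\Fp$. Call $X$ \emph{strongly $F$-finite} if $F_*\cO_X$ is pseudo-coherent, that is, if it locally has a resolution by finite free modules. For Noetherian schemes this just says that $F$ is finite, and for coherent schemes it says that $F$ is finitely presented. Call a morphism \emph{$p$-smooth} if it is flat and locally has a finite $p$-basis (see \S\ref{ss:pbasis}). Smooth morphisms are $p$-smooth.

\begin{theorem}[\S\ref{ss:smooth} and Proposition \ref{prop:proper}]\label{thm:A}
Every strongly $F$-finite scheme $X$ carries a canonical complex $\om X\in D^+_{qc}(X)$, with $\om{\Spec\Fp}=\Fp$ and with the following canonical isomorphisms.
\begin{enumerate}
\item If $f\colon X\to Y$ is proper and pseudo-coherent, and $f^!$ is the right adjoint of $\mathbf Rf_*$, then
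\[ \xi_f\colon \om X\xrightarrow{\ \cong\ } f^!\om Y .\]
In particular $\om X\cong F^!\om X$.
\item If $u\colon X\to Y$ is $p$-smooth and $d$ is the rank of $\Omega_{X/Y}$, then
\[ \varphi_u\colon u^*\om Y\otimes\textstyle\bigwedge^d\Omega_{X/Y}[d]\xrightarrow{\ \cong\ }\om X .\]
In particular $\om X\cong\bigwedge^d\Omega_X[d]$ if $X$ is $p$-smooth over $\Fp$.
\end{enumerate}
Both families of isomorphisms are compatible with composition and with restriction to open subschemes of $Y$.
\end{theorem}

Next we decide when $\om X$ is dualizing. Let $\Dpc$ denote the category of bounded pseudo-coherent complexes; on a coherent scheme it is $D^b_{coh}$. A complex $\omega\in\Dpc(X)$ is \emph{weakly dualizing} if, for every quasi-compact open $U$, the functor $\DD=\RsHom(-,\omega|_U)$ preserves $\Dpc(U)$ and $M\to\DD\DD M$ is an isomorphism for all $M\in\Dpc(U)$. It is \emph{dualizing} if moreover there is an integer $c$, independent of $U$, such that $\DD$ sends $\Dpc(U)\cap D^{\ge0}$ into $D^{\le c}$. For Noetherian schemes the last condition is finiteness of the injective dimension, so we recover Grothendieck's notion. For coherent rings it is finiteness of the fp-injective dimension, as in \cite{Positselski}.

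For a finitely generated ideal $J$ and a complex $M$, put $\depth(J,M)=\inf\{i: H^i_J(M)\ne0\}$, where $H^i_J$ is \v Cech local cohomology. We say that $X$ has \emph{bounded depth} if there is an integer $d$ such that
\[ \depth(J,M)\le d \]
for every affine open $\Spec R\subseteq X$, every finitely generated ideal $J\subseteq R$, and every $M\in\Dpc(R)\cap D^{\le0}$ with $H^0(M)\neq JH^0(M)$.

\begin{theorem}[Propositions \ref{prop:weak}, \ref{prop:strong} and \ref{prop:bounded}]\label{thm:B}
For a strongly $F$-finite scheme $X$ the following are equivalent:
\begin{enumerate}
\item $\om X$ is a dualizing complex;
\item $X$ has a dualizing complex;
\item $X$ has bounded depth.
\end{enumerate}
These conditions hold if $X$ has finite Krull dimension, and they pass to every scheme that is pseudo-coherent over $X$. Likewise, $\om X$ is weakly dualizing if and only if $X$ has a weakly dualizing complex.
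\end{theorem}

Noetherian $F$-finite schemes are finite dimensional, so Theorems \ref{thm:A} and \ref{thm:B} contain \cite[Theorem 1.0.1]{BBST}; see Remark \ref{rem:noeth}. For coherent schemes the criterion has a geometric form.

\begin{cor}\label{cor:C}
Let $X$ be a coherent scheme with finitely presented Frobenius, for instance a coherent integral $F$-finite scheme. Then $X$ has a dualizing complex if and only if there is an integer $d$ with $H^i(U,\mathcal F)=0$ for all $i>d$, all quasi-compact opens $U\subseteq X$ and all quasi-coherent $\mathcal F$. In that case $\om X$ is dualizing.
\end{cor}

One might hope that every $F$-finite scheme has a dualizing complex. This fails for two independent reasons, even in the weak sense.

\begin{theorem}[Examples \ref{ex:fp} and \ref{ex:depth}]\label{thm:D}
There is a coherent local ring of dimension zero with surjective Frobenius that has no weakly dualizing complex. There is also a perfect ring that has no weakly dualizing complex.
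\end{theorem}

The starting point is Gabber's surjection $G(R;x)\to R$ from a ring with a $p$-basis. Fink studied this construction for non-Noetherian and animated rings \cite{Fink}. When $R$ is Noetherian, $G(R;x)$ is regular and duality follows at once. In general we have to prove two things: that $R$ is pseudo-coherent over $G(R;x)$ (Theorem \ref{thm:gabber}), and that projective dimension over $G(R;x)$ is controlled by depth (Lemma \ref{lem:depth}). Both come from the nilpotence of Frobenius on animated rings, which appears in \cite{BS,BILMP,BBST}. The depth estimate adapts an idea of Koh and Lee \cite{KohLee}; Lyu has a related result over valuation rings \cite[\S8]{Lyu}. Duality relative to a fixed valuation ring is treated in \cite[Chapter 11]{GabberRamero}, whereas our construction needs no base.

To make $\om X$ canonical we do not use the $!$-tensor product of \cite{BBST}. We follow the alternative route sketched in \cite[\S5.3]{BBST}, which compares presentations by adjoining variables and completing, and we supply the compatibilities that this route needs. Our treatment of proper maps is a variant of Verdier's argument with the diagonal \cite{Verdier}.

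\subsection*{Outline of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} collects facts on pseudo-coherence, Frobenius and Koszul classes.
\item Section \ref{sec:gabber} extends Gabber's theorem to strongly $F$-finite rings.
\item Section \ref{sec:depth} relates depth to the existence of dualizing complexes.
\item Section \ref{sec:can} constructs $\om X$, proves the main theorems, and extends the construction to stacks.
\item Section \ref{sec:examples} contains examples and counterexamples.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Rings are commutative $\Fp$-algebras, and \emph{all tensor products are derived}. Families of ring elements are finite and may have repeated entries. For a family $y$ we write $\var y$ for a family of variables with the same index set.

\subsection{Pseudo-coherence and $p$-bases}\label{ss:pbasis}

A finite type map $A\to B$ is pseudo-coherent if $B$ is a pseudo-coherent $A[\var y]$-module for one, equivalently every, family $y$ of algebra generators. We use the following standard facts \cite[Tags 064Z, 0ATK, 068V]{Stacks}.
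\begin{itemize}
\item[(P1)] If an $S$-algebra $R$ is pseudo-coherent as an $S$-module, then an $R$-complex is pseudo-coherent over $R$ if and only if it is so over $S$.
\item[(P2)] The map $\RHom(M,N)\otimes K\to\RHom(M,N\otimes K)$ is an isomorphism if $M$ is pseudo-coherent, $N\in D^+$, and $K$ has finite Tor-amplitude.
\item[(P3)] A pseudo-coherent complex $M$ with $M\otimes k(\fp)\in D^{\ge-d}$ for all primes $\fp$ is perfect, with Tor-amplitude in $[-d,\infty)$.
\end{itemize}

A map $A\to B$ of animated rings is \emph{relatively perfect} if the relative Frobenius $B\otimes_{A,F}A\to B$ is an isomorphism. Such maps are stable under composition and base change, and any map between relatively perfect $A$-algebras is relatively perfect.

A \emph{$p$-basis} of a flat ring map $A\to B$ is a family $t$ in $B$ such that $A[\var t]\to B$ is relatively perfect. Equivalently, the monomials in $t$ with exponents less than $p$ form a basis of $B$ over $B\otimes_{A,F}A$. Then $\Omega_{B/A}$ is free on $dt$. \'Etale coordinates form a $p$-basis. A $p$-basis of a ring $S$ means a $p$-basis of $\Fp\to S$; if one exists, then $F_*S$ is finite free over $S$.

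\subsection{Nilpotence of Frobenius}

The next lemma is \cite[Corollary 4.1.12]{BBST} with a weaker bound on $e$; compare \cite[\S2]{BILMP}. We regard the Koszul complex $K(z)=S\otimes_{\Fp[\var z]}\Fp$ on a family $z$ in $S$ as an animated $S$-algebra.

\begin{lemma}\label{lem:frob}
Let $C$ be an animated $A$-algebra and let $e\ge n\ge0$.
\begin{enumerate}
\item The composite $C\xrightarrow{F^e}C\to\tau_{\le n}C$ factors through $\pi_0C$ as a map of animated rings.
\item The composite $C\otimes_{A,F^e}A\to C\to\tau_{\le n}C$ factors through $\pi_0(C)\otimes_{A,F^e}A$.
\item If $z$ is a family of $n$ elements of a ring $S$, then $F^e_*K(z)\in D(S)$ comes from $D(S/(z))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $C$ by a simplicial ring and let $n\ge1$. Let $\fa\subseteq C$ be the ideal of simplices whose $(n-1)$-dimensional faces vanish. Let $\mathfrak b\subseteq\fa$ be the ideal of those whose $n$-dimensional faces also represent zero in $\pi_nC$. Then $C/\fa\simeq\tau_{\le n-1}C$ and $C/\mathfrak b\simeq\tau_{\le n}C$. Frobenius is zero on $\pi_nC$ \cite[proof of Proposition 11.6]{BS}, so $F(\fa)\subseteq\mathfrak b$ and $F$ induces a map $\tau_{\le n-1}C\to\tau_{\le n}C$. Composing these maps gives (a). Part (b) follows from the universal property of the pushout, and (c) is (a) for $C=K(z)$.
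\end{proof}

\subsection{Universal maps and the fundamental local isomorphism}

Let $S\to R$ be a ring map, $N\in D(S)$ and $\omega\in D(R)$. A map $\tau\colon\omega\to N$ in $D(S)$ is \emph{universal} if $\Hom_R(T,\omega)\to\Hom_S(T,N)$ is bijective for all $T\in D(R)$. This means that $\tau$ identifies $\omega$ with $\RHom_S(R,N)$. A composite of universal maps is universal for the composite ring map.

\begin{lemma}\label{lem:univ}
Let $S\to A$ be a pseudo-coherent surjection, and let $S\to S'$ be such that $B=A\otimes_SS'$ is discrete and flat over $A$. If $N\in D^+(S)$ and $\tau\colon\omega\to N$ is universal for $S\to A$, then $\tau\otimes_SS'\colon\omega\otimes_AB\to N\otimes_SS'$ is universal for $S'\to B$.
\end{lemma}

\begin{proof}
We must show that the cone $Q$ of $\RHom_S(A,N)\otimes_SS'\to\RHom_S(A,N\otimes_SS')$ vanishes. Let $K$ be the Koszul complex on generators of $\ker(S\to A)$. Since $Q$ is an $A$-complex, it is a summand of $Q\otimes_SK$. For any $S$-module $E$, the cohomology of $E\otimes_SK$ consists of $A$-modules, and on these $-\otimes_SS'=-\otimes_AB$ is exact. Hence $K\otimes_SS'$ has finite Tor-amplitude over $S$, and (P2) gives $Q\otimes_SK=0$.
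\end{proof}

For a family $y$ indexed by $\Lambda$, and for $N\in D(S)$, put
\[ L_y=\bigotimes_{\lambda\in\Lambda}\Fp[1],\qquad N\ad y=N[\var y]\otimes_{\Fp}L_y\in D(S[\var y]). \]
We identify $L_{y\sqcup z}=L_y\otimes L_z=L_z\otimes L_y$ using the Koszul sign rule. This fixes all signs below.

For a Koszul-regular sequence $v$ in a ring $E$, let $\kappa_v\colon E/(v)\simeq K(v)\to E\otimes L_v$ be the projection to the last term. If $v'=Cv$ is another such sequence of the same length that generates the same ideal, the induced map $K(v')\to K(v)$ shows that
\begin{equation}\label{eq:det}
\kappa_v=\det(C)\,\kappa_{v'} .
\end{equation}
Now let $y$ be a family in a ring $B$, and view $T\in D(B)$ as a $B[\var y]$-complex through $\var y\mapsto y$. Tensoring $T[\var y]$ with $\kappa_{\var y-y}$ gives the \emph{Koszul class}
\[ \partial_y\colon T\to T\ad y\qquad\text{in }D(B[\var y]). \]
It has the following properties.
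\begin{itemize}
\item[(K1)] It is natural in $T$, and it commutes with extension and restriction of scalars along any map $B\to B'$.
\item[(K2)] $\partial_{y\sqcup z}=\partial_y\ad z\circ\partial_z$.
\item[(K3)] It is universal for $B[\var y]\to B$.
\end{itemize}
The first two follow from the definition, because $\kappa_{v\sqcup w}=\kappa_v\otimes\kappa_w$. The third is the fundamental local isomorphism. By (K2) it reduces to one variable, where it follows by applying $\RHom_{B[\var y]}(B,-)$ to the triangle $T[\var y]\xrightarrow{\var y-y}T[\var y]\to T$.

\section{Gabber's construction for non-Noetherian rings}\label{sec:gabber}

\subsection{The construction and its finiteness}

\begin{const}[{\cite[Remark 13.6]{Gabber}, \cite{Fink}}]\label{const:gabber}
Let $x$ be a $p$-generating family of a ring $R$, so that $R=R^p[x]$. Put $P=\Fp[\var x]$ and $R_e=R\otimes_{P,F^e}P$. The relative Frobenius maps $R_{e+1}\to R_e$ over $P$ are surjective. Define
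\[ G=G(R;x)=\varprojlim R_e,\qquad I=\ker(G\to R). \]
Since $F_*P$ is finite free, $G\otimes_{P,F}P=\varprojlim R_{e+1}$, and the relative Frobenius of $G$ is the shift. Hence $\var x$ is a $p$-basis of $G$. Base change of $G\to R$ along $F^e\colon P\to P$ gives $R_e=G/I^{[p^e]}$.

Let $S$ be a relatively perfect $P$-algebra. Any map of $P$-algebras $S\to R$ lifts uniquely to $G$, because the $e$-th component of a lift must be the base change $S\cong S\otimes_{P,F^e}P\to R_e$. If $R=S/J$, this identifies $G$ with $\varprojlim S/J^{[p^e]}$.
\end{const}

\begin{theorem}\label{thm:gabber}
A ring $R$ is strongly $F$-finite if and only if there is a pseudo-coherent surjection $S\to R$ from a ring with a $p$-basis. In that case, for every $p$-generating family $x$, the surjection $G(R;x)\to R$ is pseudo-coherent and $G(R;x)$ is complete along its kernel.
\end{theorem}

\begin{proof}
Given such an $S$, the module $F_*R$ is pseudo-coherent over $F_*S$. By (P1) it is then pseudo-coherent over $S$ and over $R$.

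Conversely, let $R$ be strongly $F$-finite, and use the notation of Construction \ref{const:gabber}. The map $R\to R_e$ is finite free, and the composite $R\to R_e\to R$ is $F^e$. By (P1), $R$ is pseudo-coherent over each $R_e$.

In particular $I=(f_1,\dots,f_r)+I^{[p]}$ for some $f_i$, and so $I^{[p^e]}=(f_1^{p^e},\dots,f_r^{p^e})+I^{[p^{e+1}]}$. As in Gabber's argument, every element of $I$ is therefore a convergent sum $\sum_if_i\sum_ea_{i,e}f_i^{p^e-1}$ in $G=\varprojlim G/I^{[p^e]}$. Thus $I=(f_1,\dots,f_r)$ and $G$ is $I$-adically complete.

Next we show that $C=R\otimes_GR$ is pseudo-coherent over its first factor $R$. Fix $n$ and $e\ge n$. Since $F$ is flat on $G$, the $e$-fold relative Frobenius of $C$ over $G$ is the natural map
\[ E=R_e\otimes_GR_e\longrightarrow C .\]
By Lemma \ref{lem:frob}(b), the map $E\to\tau_{\le n}C$ factors through $\pi_0E=R_e$. Hence the truncation $C\to\tau_{\le n}C$ factors through
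\[ C'=C\otimes_ER_e=R\otimes_{R_e}R ,\]
and $\tau_{\le n}C$ is a retract of $\tau_{\le n}C'$ in $D(R)$. The complex $C'$ is pseudo-coherent over $R$ by base change. So $C$ is $(-n)$-pseudo-coherent in the sense of \cite[Tag 064N]{Stacks}. As $n$ is arbitrary, $C$ is pseudo-coherent.

Finally, let $M\in D^{\le b}(G)$ be any derived $I$-complete complex with $M\otimes_GR$ pseudo-coherent. Then $H^b(M)/IH^b(M)$ is finitely generated. By Nakayama's lemma for derived complete modules \cite[Tag 0G1U]{Stacks}, some map $G^a[-b]\to M$ is surjective on $H^b$. Its cone lies in $D^{\le b-1}$ and satisfies the same hypotheses. Iterating shows that $M$ is pseudo-coherent. This applies to $M=R$.
\end{proof}

\subsection{Charts and base change}

\begin{defn}
A \emph{chart} of $R$ \emph{over $x$} is a pseudo-coherent surjection $S\to R$, together with a $p$-basis of $S$ that maps to the family $x$.
\end{defn}

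Every chart over $x$ has a unique map to the chart $G(R;x)$, and this map is the completion along the kernel. If $S$ is a chart of $R$ and $g\in S$, then $S_g$ is a chart of $R_g$. If $R\to B$ is pseudo-coherent with algebra generators $y$, then $S[\var y]$ is a chart of $B$ over $x\sqcup y$. In particular $B$ is then strongly $F$-finite.

\begin{prop}\label{prop:bc}
Let $S$ be a chart of $A$ over $x$, and let $A\to B$ be flat with $p$-basis $t$. Then $B$ is strongly $F$-finite and is $p$-generated by $x\sqcup t$. Moreover, the canonical map $S\to S[\var t]\to S'=G(B;x\sqcup t)$ induces an isomorphism $A\otimes_SS'\cong B$.
\end{prop}

\begin{proof}
Replace $S$ and $A$ by $S[\var t]$ and $A[\var t]$. From now on we use only that $A\to B$ is relatively perfect. The isomorphism $F_*B\cong B\otimes_AF_*A$ gives the first two claims.

Let $I$ and $I'$ be the kernels of $S\to A$ and $S'\to B$. Since $S\to S'$ is relatively perfect, the relative Frobenius of $A\to B$ is, on $\pi_0$, the quotient map $S'/(I'^{[p]}+IS')\to S'/I'$. So $I'=I'^{[p]}+IS'$. By Theorem \ref{thm:gabber}, $I'$ is finitely generated and lies in the Jacobson radical. Hence $I'=IS'$.

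Thus $C=A\otimes_SS'$ has $\pi_0C=B$, and it is relatively perfect over $A$ by base change. By Lemma \ref{lem:frob}(b), the map $C\cong C\otimes_{A,F^n}A\to\tau_{\le n}C$ factors through $B\otimes_{A,F^n}A\cong B$, which is discrete. So $\pi_nC=0$ for all $n>0$.
\end{proof}

\section{Depth and dualizing complexes}\label{sec:depth}

For $J=(z)$ and $M\in D^+$, the number $\depth(J,M)$ is also the lowest degree in which $K(z)^\vee\otimes M$ has cohomology. It depends only on $\sqrt J$. It does not drop when $J$ is enlarged or under flat base change, and it is preserved by faithfully flat base change. It follows that bounded depth can be checked on a finite open cover.

Throughout this section $S\to R$ is a chart with kernel $I=(f_1,\dots,f_r)$, and we put $\omega_0=\RHom_S(R,S)$. By Lemma \ref{lem:frob}(c) and (P1), the complex $N_0=F^r_*K(f)$ can be viewed as an object of $\Dpc(R)\cap D^{\le0}$. We have $H^0(N_0)=F^r_*R$, which has full support, and on every localization of $S$
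\begin{equation}\label{eq:N0}
\depth(J,N_0)=\depth(J,K(f))\ge\depth(J,S)-r .
\end{equation}

\subsection{Projective dimension over a chart}

For a pseudo-coherent $S$-complex $M$, let $Z_i(M)$ be the set of primes $\fp$ with $H^{-i}(M\otimes_Sk(\fp))\ne0$. This set is cut out by a finitely generated ideal. Indeed, in a resolution by finite free modules it is the locus where the ranks of the two differentials at degree $-i$ add up to less than the rank of the term between them.

\begin{lemma}\label{lem:depth}
Let $M\in D^{\ge0}(S)$ be pseudo-coherent and let $\fp\in Z_i(M)$. Then there are $g\notin\fp$ and a finitely generated ideal $J\subseteq\fp S_g$ with $\depth(J,S_g)\ge i$.
\end{lemma}

\begin{proof}
After inverting some $g\notin\fp$, we can represent $M$ by a complex of finite free modules in which the term of degree $-i$ is nonzero and the two adjacent differentials have entries in $\fp$. Let $z_1,\dots,z_s$ be these entries, and put $J=(z)$ and $K=K(z)$. Then $(S/J)[i]$ is a summand of $M\otimes_SS/J$.

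By Lemma \ref{lem:frob}(c), $N=F^s_*K$ comes from $D(S/J)$, so $N[i]$ is a summand of $N\otimes_SM$. On the other hand, $N$ is a complex of free $S$-modules in degrees $[-s,0]$, so $N\otimes_SM\in D^{\ge-s}$. Hence $K\in D^{\ge i-s}$, that is, $K^\vee\cong K[-s]\in D^{\ge i}$.
\end{proof}

The first consequence will allow us to glue, even when $\omega_0$ is unbounded.

\begin{prop}\label{prop:neg}
We have $\RHom_R(\omega_0,\omega_0)\in D^{\ge0}$.
\end{prop}

\begin{proof}
Write $Z_i(R)=V(\fa)$ with $\fa$ finitely generated. We claim that $j=\depth(\fa,S)$ is at least $i$. If $j$ is finite, choose $0\ne h\in H^j_\fa(S)$ and a prime $\fp$ minimal over the annihilator of $h$. Then $\fp\in Z_i(R)$. Lemma \ref{lem:depth} gives a finitely generated ideal $J$ with $\fa\subseteq J\subseteq\fp$ and $\depth(J,S_\fp)\ge i$. The image of $h$ at $\fp$ is nonzero and is killed by a power of $J$. So $H^j_J(S_\fp)=H^0_J(H^j_\fa(S_\fp))\ne0$, and $j\ge i$.

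The module $H^i(\omega_0)=\Ext^i_S(R,S)$ is supported on $V(\fa)$. Therefore
\[ \RHom_S(H^i(\omega_0)[-i],S)=\RHom_S(H^i(\omega_0),\mathbf R\Gamma_\fa S)[i]\in D^{\ge0}. \]
Since $\omega_0$ is the homotopy colimit of its truncations $\tau^{\le i}\omega_0$, we conclude that $\RHom_R(\omega_0,\omega_0)=\RHom_S(\omega_0,S)$ lies in $D^{\ge0}$.
\end{proof}

\subsection{Criteria for duality}

\begin{prop}\label{prop:weak}
The following are equivalent:
\begin{enumerate}
\item $\omega_0$ is weakly dualizing;
\item $R$ has a weakly dualizing complex;
\item for all $g\in S$, every $M\in\Dpc(R_g)$ is perfect over $S_g$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (c). Then $\RHom_{R_g}(M,(\omega_0)_g)=\RHom_{S_g}(M,S_g)$ is perfect over $S_g$, so it lies in $\Dpc(R_g)$ by (P1). The biduality map of $M$ is that of a perfect $S_g$-complex, so it is an isomorphism. This proves (a), and (a) implies (b).

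Before proving that (b) implies (c), consider a local ring whose maximal ideal is the radical of a finitely generated ideal $\fa$, and write $\depth$ for $\depth(\fa,-)$. By Nakayama's lemma, nonzero objects of $\Dpc$ have finite depth. For two such objects $T$ and $W$ we claim that
\begin{equation}\label{eq:AB}
\depth\RHom(T,W)=\depth W-\sup T ,
\end{equation}
where $\sup T$ is the top degree in which $T$ has cohomology. By (P2) we have $\mathbf R\Gamma_\fa\RHom(T,W)=\RHom(T,\mathbf R\Gamma_\fa W)$. So it suffices to see that $\Hom(H^{\sup T}(T),H_\fa^{\depth W}(W))\ne0$. The first module is finitely presented, so it surjects onto the quotient of the ring by a proper finitely generated ideal $J$. The second is nonzero and $J$-power torsion, so it has a nonzero element killed by $J$. This proves \eqref{eq:AB}.

Now let $\DD$ be the duality given by a weakly dualizing complex. We may take $g=1$ and $M\in D^{\ge0}$. Suppose that $Z_i(M)=V(\fa)$ is nonempty, and let $\fp$ be a minimal prime of $\fa$. Then $S_\fp$ has finite depth, so $M_\fp$ is perfect over $S_\fp$ by Lemma \ref{lem:depth}. Its $S_\fp$-dual $M_\fp^\vee$ satisfies $\sup M_\fp^\vee\ge i$. We apply \eqref{eq:AB} over $S_\fp$, then \eqref{eq:N0}, and then \eqref{eq:AB} over $R_\fp$ to $M=\DD\DD M$ and $N_0=\DD\DD N_0$. This gives
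\begin{align*}
i\le\depth S_\fp-\depth M_\fp&\le r+\depth (N_0)_\fp-\depth M_\fp\\
&=r+\sup(\DD M)_\fp-\sup(\DD N_0)_\fp .
\end{align*}
Since $\DD M$ and $\DD N_0$ are bounded, the right side is bounded independently of $\fp$. Thus $Z_i(M)$ is empty for $i\gg0$, and $M$ is perfect by (P3).
\end{proof}

\begin{prop}\label{prop:strong}
The following are equivalent:
\begin{enumerate}
\item $\omega_0$ is dualizing;
\item $R$ has a dualizing complex;
\item $\Spec R$ has bounded depth;
\item there is an integer $d$ such that $\depth(J,S_g)\le d$ for all $g\in S$ and all proper finitely generated ideals $J\subset S_g$ containing $IS_g$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (a) implies (b). By \eqref{eq:N0}, (c) implies (d).

Assume (d), and let $M\in\Dpc(R_g)\cap D^{\ge0}$. Every prime of $Z_i(M)$ contains $I$, so the ideal in Lemma \ref{lem:depth} can be enlarged to contain $I$. Hence $Z_i(M)$ is empty for $i>d$. By (P3), $M$ is perfect over $S_g$ and $\RHom_{S_g}(M,S_g)\in D^{\le d}$. Together with Proposition \ref{prop:weak} this gives (a).

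Assume (b). Let $\omega\in D^{\ge c_0}$ be dualizing, with constant $c$ and duality $\DD$. Take $J=(z)$ and $M$ as in the definition of bounded depth, and suppose that $\depth(J,M)\ge n$. Then $K(z)^\vee\otimes M\in D^{\ge n}$, so its dual $K(z)\otimes\DD M$ lies in $D^{\le c-n}$. Choose a prime containing $J$ in the support of $H^0(M)$. At this prime $\DD M\in D^{\ge c_0}$ is nonzero by biduality. By Nakayama's lemma, $K(z)\otimes\DD M$ then has cohomology in some degree $\ge c_0$. So $n\le c-c_0$, which proves (c).
\end{proof}

\subsection{Schemes of bounded depth}

\begin{prop}\label{prop:bounded}
Let $X$ be strongly $F$-finite.
\begin{enumerate}
\item If the quasi-coherent cohomological dimensions of the quasi-compact opens of $X$ are bounded, then $X$ has bounded depth. This applies if $X$ has finite Krull dimension.
\item If $X$ is coherent and has bounded depth, then these cohomological dimensions are bounded.
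\item If $X$ has bounded depth and $X'\to X$ is pseudo-coherent, then $X'$ has bounded depth.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $d$ be a bound, and take $J=(z)$ and $M$ as in the definition. Then $\mathbf R\Gamma_JM\in D^{\le d+1}$. This complex is nonzero because $H^0(K(z)\otimes M)\ne0$, so $\depth(J,M)\le d+1$. On a spectral space, cohomology vanishes above the Krull dimension by Scheiderer's theorem \cite[Tag 0A3G]{Stacks}.

For (b) and (c) we may assume that $X=\Spec R$, using Mayer--Vietoris in (b). Let $d$ be as in Proposition \ref{prop:strong}(d).

(b) Let $J=(z)$ be a finitely generated ideal of $S$ containing $I$. As $R$ is coherent, $S/J\in\Dpc(R)$. By the preceding proof, $S/J$ has projective dimension at most $d$ over $S$. The same holds for its Frobenius pullbacks $S/J^{[p^e]}$. By Lemma \ref{lem:frob}(b), the transition map $K(z^{p^{e'}})\to K(z^{p^e})$ factors through $S/J^{[p^{e'}]}$ for $e'\gg e$. Hence $H^i_J(E)=\colim_e\Ext^i_S(K(z^{p^e}),E)$ vanishes for every module $E$ and all $i>d$. This bounds the cohomological dimension of $\Spec R\setminus V(J)$.

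(c) Locally $X'$ has a chart $S[\var y]$ whose kernel contains $I$. By induction it suffices to treat one variable, and to show that $\depth(J,S[\var y]_g)\le d+1$ for every proper finitely generated $J$ containing $I$. Choose a prime $\fq\supseteq J$, lying over $\fp\subset S$. We are free to localize around $\fq$ and to enlarge $J$ inside $\fq$. Since $k(\fp)[\var y]$ is a principal ideal domain, we may thus assume that $J=(J_0,h)$. Here $I\subseteq J_0\subseteq\fp$, the ideal $J_0$ is finitely generated, and $h$ is zero or monic.

Put $S'=(S[\var y]/(h))_g$. Then $\depth(J,S[\var y]_g)\le1+\depth(J_0,S')$. The map $S\to S'$ is flat and finitely presented, so its image on spectra contains a principal open $D(g_0)\ni\fp$. By faithful flatness, $\depth(J_0,S')\le\depth(J_0,S'_{g_0})=\depth(J_0,S_{g_0})\le d$.
\end{proof}

\section{The canonical complex}\label{sec:can}

No hypothesis on depth is used in the construction.

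\subsection{The affine case}

Let $R$ be strongly $F$-finite. For a $p$-generating family $x$, define a functor on $D(R)$ by
\[ \mathcal H_x(T)=\Hom_{D(G)}(T,G\otimes L_x),\qquad G=G(R;x). \]
It can be computed in any chart $S$ over $x$. Indeed, $R\otimes_SG=R$ by Proposition \ref{prop:bc}. So a map $\alpha\colon T\to S\otimes L_x$ in $D(S)$ has a class
\[ [\alpha]=\alpha\otimes_SG\in\mathcal H_x(T). \]
By Lemma \ref{lem:univ} this operation preserves universal maps. It is therefore an isomorphism of representable functors. For any further family $y$ in $R$, use the chart $S[\var y]$ to define
\[ s_y\colon\mathcal H_x\to\mathcal H_{x\sqcup y},\qquad s_y[\alpha]=[\alpha\ad y\circ\partial_y]. \]

\begin{lemma}\label{lem:H}
The map $s_y$ is independent of $S$, it is an isomorphism, and $s_zs_y=s_{y\sqcup z}$. Let $\mathcal H=\varprojlim_x\mathcal H_x$ be the limit over all $p$-generating families and injections between them. Then each projection $\mathcal H\to\mathcal H_x$ is an isomorphism.
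\end{lemma}

\begin{proof}
By (K1), base change along $S[\var y]\to G[\var y]$ turns $\alpha\ad y\circ\partial_y$ into $[\alpha]\ad y\circ\partial_y$. This proves the independence of $S$. If $\alpha$ is universal, then so is $\alpha\ad y\circ\partial_y$, by Lemma \ref{lem:univ} and (K3). So $s_y$ is an isomorphism. Transitivity is (K2), computed in the charts $S$, $S[\var y]$ and $S[\var y,\var z]$.

Fix a $p$-generating family $w$. By transitivity, the isomorphisms $\mathcal H_w\to\mathcal H_{w\sqcup x}\leftarrow\mathcal H_x$ are natural for injections in $x$. So the diagram $x\mapsto\mathcal H_x$ is isomorphic to a constant diagram on a connected category, which gives the last claim.
\end{proof}

\begin{defn}
The \emph{canonical complex} $\om R$ is the object of $D(R)$ that represents $\mathcal H$.
\end{defn}

Thus every chart $S$ over $x$ comes with a universal map $\tau_S\colon\om R\to S\otimes L_x$. These maps satisfy $\tau_{S[\var y]}=\tau_S\ad y\circ\partial_y$, and
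\begin{equation}\label{eq:local}
\om R\cong\RHom_S(R,S)\otimes L_x .
\end{equation}
Conversely, every universal map $\alpha\colon T\to S\otimes L_x$ classifies an isomorphism $T\to\om R$.

\subsection{Compatibility with $p$-smooth maps}\label{ss:smooth}

Let $A\to B$ be flat with $p$-basis $t$, where $A$ is strongly $F$-finite. Choose a chart $S$ of $A$ over $x$, a chart $S'$ of $B$ over $x\sqcup t$, and a map $S\to S'$ that lifts $A\to B$, respects the bases, and satisfies $A\otimes_SS'=B$. Such a choice exists by Proposition \ref{prop:bc}. By Lemma \ref{lem:univ}, the map $(\tau_S\otimes_SS')\otimes L_t$ is universal, so it classifies an isomorphism
\[ \varphi_t\colon\om A\otimes_AB\otimes L_t\xrightarrow{\ \cong\ }\om B .\]

This isomorphism does not depend on the pair $(S,S')$, since every such pair maps compatibly to $(G(A;x),G(B;x\sqcup t))$. It does not depend on $x$ either. Indeed, to enlarge $x$ by a family $w$ in $A$ we can use the pair $(S[\var w],S'[\var w])$, and $\partial_w$ commutes with base change. If $B\to C$ is flat with $p$-basis $t'$, a chain of charts $S\to S'\to S''$ shows that
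\begin{equation}\label{eq:trans}
\varphi_{t\sqcup t'}=\varphi_{t'}\circ(\varphi_t\otimes_BC\otimes L_{t'}).
\end{equation}

\begin{lemma}\label{lem:jac}
Let $t_1,\dots,t_d$ and $t'_1,\dots,t'_d$ be $p$-bases of $A\to B$, and write $dt'=C\,dt$. Under the identification $L_t=\Fp[d]=L_{t'}$ we have $\varphi_{t'}=\det(C)\varphi_t$.
\end{lemma}

\begin{proof}
Put $S_1=G(B;x\sqcup t)$, $S_2=G(B;x\sqcup t')$ and $G=G(B;x\sqcup t\sqcup t')$. The ring $G$ is the completion of the chart $S_1[\var t']$, and $S_1$ is complete. Hence $G=S_1[[\var t'-\tilde t']]$, where $\tilde t'$ lifts $t'$ to $S_1$. Since $A$ is pseudo-coherent over $S$, the functor $A\otimes_S-$ commutes with products of modules. Therefore $E=A\otimes_SG$ is the discrete ring $B[[\var t'-t']]$. The same argument applies to $S_2$.

The maps $S_i\to G$ induce $A$-algebra sections $q_1,q_2\colon B\to E$ of $E\to B$. By the previous paragraph, the kernel $\mathfrak k$ of $E\to B$ is generated by each of the regular sequences
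\[ v'=q_2(t')-q_1(t'),\qquad v=q_1(t)-q_2(t). \]
Since $q_2-q_1\colon B\to\mathfrak k/\mathfrak k^2$ is an $A$-derivation, we have $v'\equiv-Cv$ modulo $\mathfrak k^2$. As $\mathfrak k$ kills $\Ext^d_E(B,E)$, formula \eqref{eq:det} gives $\kappa_v=(-1)^d\det(C)\kappa_{v'}$.

Applying $s_{t'}$, we see that in the chart $G$ the map $\varphi_t$ is classified by
\[ \om A\otimes_AB\otimes L_t\xrightarrow{\ \kappa_{v'}\ }\om A\otimes_AE\otimes L_t\otimes L_{t'}\xrightarrow{\ \tau_S\otimes_SG\ }G\otimes L_x\otimes L_t\otimes L_{t'} . \]
The map $\varphi_{t'}$ is classified by the same expression, with $\kappa_v$ in place of $\kappa_{v'}$ and with $L_t$ and $L_{t'}$ interchanged. The interchange contributes $(-1)^{d^2}$, which cancels $(-1)^d$.
\end{proof}

Now let $X$ be a strongly $F$-finite scheme. An inclusion of affine opens has the empty $p$-basis. So by \eqref{eq:trans} the complexes $\om R$, for $\Spec R\subseteq X$, come with transitive restriction isomorphisms. They have no negative self-extensions, by \eqref{eq:local} and Proposition \ref{prop:neg}. The gluing lemma of Beilinson, Bernstein and Deligne \cite[Tag 0D6C]{Stacks} says that such a system on a basis of opens comes from a complex on $X$, unique up to unique isomorphism. This complex is $\om X\in D^+_{qc}(X)$. By the same vanishing, maps between complexes that are locally isomorphic to $\om X$ form a sheaf.

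Let $u\colon X\to Y$ be $p$-smooth. On affine opens with a $p$-basis $t$, identify $\cO_X\otimes L_t$ with $\bigwedge^d\Omega_{X/Y}[d]$ by means of $dt_1\wedge\dots\wedge dt_d$. By Lemma \ref{lem:jac} and \eqref{eq:trans}, the maps $\varphi_t$ are then independent of $t$ and compatible with restriction. They glue to an isomorphism $\varphi_u$, which is compatible with composition by \eqref{eq:trans}. This proves Theorem \ref{thm:A}(b).

\subsection{Compatibility with proper maps}

Let $f\colon X\to Y$ be proper and pseudo-coherent, and let $\varepsilon_f\colon\mathbf Rf_*f^!\to\mathrm{id}$ be the counit. We use one general result, which needs no Noetherian hypothesis: $f^!$ preserves $D^+_{qc}$, and on $D^+_{qc}$ it commutes with flat base change \cite[\S4.3 and Corollary 4.4.3]{Lipman}.

Let $N\in D^+_{qc}(Y)$. Choose affine opens $V=\Spec A\subseteq Y$ and $U=\Spec B\subseteq f^{-1}(V)$, and a family $y$ of $m$ generators of the $A$-algebra $B$. By flat base change we may replace $Y$ by $V$. The graph $\gamma\colon U\to X\times\mathbb A^m$ of $y$ is a closed immersion, since $U\to V\times\mathbb A^m$ is one and $f$ is separated. Maps out of a complex $\gamma_*T$ can therefore be computed on any open neighborhood of the graph, such as $U\times\mathbb A^m$. In particular the Koszul class extends uniquely to a map $\partial_y\colon\gamma_*(f^!N|_U)\to(f^!N)\ad y$ on $X\times\mathbb A^m$. Put
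\[ \theta^f_y=\varepsilon_f\ad y\circ\mathbf R(f\times1)_*\partial_y\colon\ f^!N|_U\longrightarrow N\ad y\qquad\text{in }D(A[\var y]). \]
This map is universal for $A[\var y]\to B$. Indeed, for $T\in D(B)$, property (K3) and flat base change give bijections
\[ \Hom_B(T,f^!N|_U)\to\Hom(\gamma_*T,(f^!N)\ad y)\to\Hom_{A[\var y]}(T,N\ad y). \]

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item Let $g\in A[\var y]$, and let $z$ be a family in $B_g$ such that $y\sqcup z$ generates $B_g$ over $A$. Then $\theta^f_{y\sqcup z}=\theta^f_y\ad z\circ\partial_z$ after inverting $g$.
\item Let $h\colon W\to X$ be proper and pseudo-coherent, let $\Spec C\subseteq h^{-1}(U)$ be open, and let $z$ generate $C$ over $B$. Then $\theta^{fh}_{y\sqcup z}=\theta^f_y\ad z\circ\theta^h_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After inverting $g$, the graph of $y$ is $\Spec B_g$. The identity (K2) holds on a neighborhood of the graph of $y\sqcup z$, hence everywhere. Now push forward and compose with $\varepsilon_f$.

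(b) By (K2), the Koszul class of $y\sqcup z$ factors as
\[ h^!f^!N|_{\Spec C}\xrightarrow{\ \partial_z\ }(h^!f^!N|_{h^{-1}(U)})\ad z\xrightarrow{\ \partial_y\ad z\ }(h^!f^!N)\ad{y\sqcup z}, \]
where the first two terms are pushed forward along the graphs. The map $\partial_y$ is the tensor product with a map of perfect complexes pulled back from $U\times\mathbb A^m$. So it commutes with $\mathbf Rh_*$ by the projection formula, and with $\varepsilon_h$ by naturality. Pushing forward along $h$ and composing with $\varepsilon_h$ therefore gives $\partial_y\ad z\circ\theta^h_z$. Pushing forward along $f$ and composing with $\varepsilon_f$ gives the claim.
\end{proof}

\begin{prop}\label{prop:proper}
If $Y$ is strongly $F$-finite, there is a canonical isomorphism $\xi_f\colon\om X\to f^!\om Y$. It is compatible with composition and with restriction to open subschemes of $Y$.
\end{prop}

\begin{proof}
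Take $N=\om Y$, and let $S$ be a chart of $A$ over $x$. Then $S[\var y]$ is a chart of $B$, and
\[ \sigma=\tau_S\ad y\circ\theta^f_y\colon f^!\om Y|_U\longrightarrow S[\var y]\otimes L_{x\sqcup y} \]
is a composite of universal maps. It classifies an isomorphism $f^!\om Y|_U\to\om B$. We check that this isomorphism is independent of the choices and compatible with restriction.

\emph{The chart.} Base change along $S\to G(A;x)$ does not affect $[\sigma]$. If we enlarge $x$ by a family $w$ in $A$, then $\tau_S$ becomes $\tau_S\ad w\circ\partial_w$. By (K1), $\partial_w$ commutes with the $A[\var y]$-linear map $\theta^f_y$. So $[\sigma]$ becomes $s_w[\sigma]$.

\emph{The family $y$ and the open $U$.} Take $g$ and $z$ as in Lemma \ref{lem:theta}(a), and lift $g$ to $S[\var y]$. Computing in the chart $S[\var y]_g[\var z]$, we find that the class attached to $(B_g,y\sqcup z)$ is $s_z[\sigma_g]$. For $g=1$ this proves independence of $y$. In general it proves compatibility with passage to a principal open of $U$.

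\emph{The open $V$.} Inverting an element of $A$ localizes $\tau_S$, $\theta^f_y$ and $\sigma$.

So the local isomorphisms glue, and we let $\xi_f$ be the inverse of the result. It is compatible with restriction on $Y$ by construction. Under $\xi_f$, the map $\tau_{S[\var y]}$ corresponds to $\sigma$. In the notation of Lemma \ref{lem:theta}(b), the inverse of $h^!\xi_f\circ\xi_h$ is thus classified on $\Spec C$ by
\[ \sigma\ad z\circ\theta^h_z=\tau_S\ad{y\sqcup z}\circ\theta^{fh}_{y\sqcup z} . \]
This map also classifies the inverse of $\xi_{fh}$.
\end{proof}

\subsection{The main theorems}

The empty family gives $\om{\Fp}=\Fp$, so the proof of Theorem \ref{thm:A} is complete.

\begin{proof}[Proof of Theorem \ref{thm:B} and Corollary \ref{cor:C}]
Being dualizing, being weakly dualizing, and having bounded depth can all be checked on a finite affine cover. By \eqref{eq:local}, Theorem \ref{thm:B} follows from Propositions \ref{prop:weak}, \ref{prop:strong} and \ref{prop:bounded}. Corollary \ref{cor:C} then follows from Proposition \ref{prop:bounded}(a),(b). For the integral case, note that if $R$ is a coherent $F$-finite domain, then $F_*R$ embeds in a finite free module and so is finitely presented.
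\end{proof}

\begin{remark}[The Noetherian case]\label{rem:noeth}
Let $f\colon X\to Y$ be a separated map of finite type between Noetherian $F$-finite schemes, with a compactification $f=\bar f\circ j$. Theorem \ref{thm:A} gives $\om X\cong j^*\bar f^!\om Y=f^!\om Y$. Any two compactifications are dominated by a third, through proper maps that are isomorphisms over $X$. So the compatibilities of $\xi$ show that this isomorphism is independent of the compactification. It therefore commutes with restriction to opens of $X$, and it glues when $f$ is not separated. Regular $F$-finite schemes are $p$-smooth over $\Fp$ \cite[\S2.1]{BBST}. We thus recover all assertions of \cite[Theorem 1.0.1]{BBST}.
\end{remark}

The compatibility with smooth maps also extends the construction to stacks.

\begin{cor}
Let $\mathcal X$ be an algebraic stack such that every affine scheme smooth over $\mathcal X$ is strongly $F$-finite. There is a canonical $\om{\mathcal X}\in D_{qc}(\mathcal X)$ with
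\[ u^*\om{\mathcal X}\otimes\textstyle\bigwedge^d\Omega_{U/\mathcal X}[d]\cong\om U \]
for every smooth map $u\colon U\to\mathcal X$ of relative dimension $d$ from an affine scheme.
\end{cor}

\begin{proof}
The $\infty$-category $D_{qc}(\mathcal X)$ is the limit of the $D_{qc}(U)$, taken over affine schemes smooth over $\mathcal X$ and smooth maps between them \cite[Chapter 3, \S1.4]{GaRo}. Consider the complexes $\om U\otimes(\bigwedge^d\Omega_{U/\mathcal X}[d])^{-1}$. Theorem \ref{thm:A}(b) and the exact sequences of differentials give transitive pullback isomorphisms between them. Their spaces of automorphisms are discrete by Proposition \ref{prop:neg}, so no higher compatibilities are needed.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

\begin{example}[Schemes to which the theorems apply]
An $F$-finite valuation ring $V$ is a coherent domain, so it is strongly $F$-finite. Its finitely generated ideals are principal, so it has bounded depth whatever its rank. Polynomial rings over $V$ are coherent. Hence every scheme of finite presentation over $V$ has a canonical dualizing complex, which is independent of $V$ and of the structure map. This includes schemes of finite presentation over $\cO_{\mathbb C_p}/p$. Theorem \ref{thm:B} also covers every flat scheme of finite presentation over a perfect scheme of finite dimension, coherent or not.

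In the other direction, $\Fp[z_1^{1/p^\infty},z_2^{1/p^\infty},\dots]$ is coherent and perfect but has unbounded depth. So it has no dualizing complex.
\end{example}

The next two examples prove Theorem \ref{thm:D}.

\begin{example}[Finiteness of Frobenius is not enough]\label{ex:fp}
Let $B_e=\Fp[a^{1/p^e},b^{1/p^e}]/(a^2,ab,b^2)$. Let $R$ be the tensor product over $\Fp$ of countably many copies of $\colim_eB_e$. Then $R$ is the filtered union of the Artinian local rings $B_e^{\otimes n}$ along finite free maps. So $R$ is coherent, local and zero dimensional, and its Frobenius is surjective.

Let $\omega\in\Dpc(R)$ be nonzero. It is represented by a bounded complex of finitely presented modules, so $\omega=\omega'\otimes_AR$ for some $A=B_e^{\otimes n}$ and some $\omega'\in D^b_{coh}(A)$. Using the next tensor factor, view $R$ as a faithfully flat algebra over $A'=A\otimes_{\Fp}B_0$. The module $M=\Fp\otimes_{A'}R$ is finitely presented, and
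\[ \RHom_R(M,\omega)=\bigl(\RHom_A(\Fp,\omega')\otimes_{\Fp}\RHom_{B_0}(\Fp,B_0)\bigr)\otimes_{A'}R . \]
The first factor is nonzero. The second is unbounded because $B_0$ is not Gorenstein. Hence $\omega$ is not weakly dualizing.
\end{example}

\begin{example}[Perfectness is not enough]\label{ex:depth}
For $n\ge4$ let $S_n=\Fp[[z_1,\dots,z_n]]$. There is a finitely generated $S_n$-module $M_n$ of projective dimension $n$ whose $i$-th Betti number is at most $2i+1$ for $i\le n-3$. This is Bruns's theorem \cite{Bruns} applied to the Koszul complex: one keeps its last map and modifies the rest so that the resolution ends in free modules of ranks $2n-5,\dots,5,3,1$.

Let $P_n$ be the perfection of $S_n$, which is local and faithfully flat over $S_n$. Put $P=\prod_nP_n$ and $M=\prod_n(M_n\otimes_{S_n}P_n)$. The ring $P$ is perfect. In each fixed degree the Betti numbers of the $M_n$ are bounded. So the product of their minimal resolutions, extended to the $P_n$, is a resolution of $M$ by finite projective $P$-modules. Thus $M\in\Dpc(P)$.

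Suppose that $\omega\in D^{\ge c_0}$ is weakly dualizing. Its component $\omega_n$ over $P_n$ is nonzero and pseudo-coherent. By Nakayama's lemma, $\RHom_{P_n}(M_n\otimes_{S_n}P_n,\omega_n)$ has cohomology in degree $n+\sup\omega_n\ge n+c_0$. This complex is a summand of $\RHom_P(M,\omega)$. So the latter is unbounded, a contradiction.
\end{example}

\begin{remark}
We have not decided whether every \emph{coherent} strongly $F$-finite scheme has a \emph{weakly} dualizing complex. For a coherent perfect ring, Proposition \ref{prop:weak} shows that this is equivalent to every finitely presented module having finite projective dimension.
\end{remark}

\end{document}
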